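\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem*{main}{Main Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Foliations modeling nonrational torus quotients]{Foliations modeling nonrational torus quotients of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Battaglia and Zaffran model nonrational simplicial toric varieties by foliations that come from open subsets of projective space. We replace projective space by any compact complex manifold $Y$ with a meromorphic torus action, and consider any invariant open subset with a compact, possibly nonrational, quotient. No K\"ahler metric or moment map is assumed. We prove that the basic de Rham and Dolbeault cohomology algebras are quotients of the equivariant cohomology of $Y$, and that the basic Betti and Hodge numbers depend only on the open subset. The $\partial\db$-lemma passes from $Y$ to the foliation. In the algebraic case we compute all basic Hodge numbers, by a formula that reduces to the $h$-vector for fans. Each of these statements fails for some non-meromorphic action on a projective manifold.
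\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Nonrational fans and foliations}
A complete simplicial toric variety is the quotient of an open subset of projective space by an algebraic torus. When the fan is not rational, this torus becomes a nonclosed subgroup and the quotient is not Hausdorff. Battaglia and Zaffran \cite{BZ} study it as the leaf space of a foliation $\F$ on an LVMB-manifold $N$. They prove two theorems on the basic cohomology $H_\F(N)$: the Betti numbers are given by the $h$-vector if the fan is shellable, and the algebra is generated in degree two if the fan is polytopal.

Both restrictions on the fan have since been removed \cite{IKP,KP}. What remains is the restriction on the space being divided. It is always the complement of a coordinate subspace arrangement, and the proofs use this through face rings and subdivisions of fans. Our purpose is to remove that restriction as well.

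\subsection*{A generalized construction}
Let a compact torus $T$, with Lie algebra $\ft$, act holomorphically on a compact connected complex manifold $Y$. We assume that the action of $T_\C$ is \emph{meromorphic} (Sect.~\ref{mero}). This holds for all algebraic actions, and for actions with a fixed point on K\"ahler manifolds.

The role of the fan is played by a pair $(Z,\fh)$. Here $Z\subset Y$ is an invariant open subset, and $\fh\subset\ft$ is a real subspace such that the noncompact group $\exp(J\fh)\subset T_\C$ acts properly on $Z$, with compact quotient $N$. We call such a pair \emph{admissible}. The orbits of $\exp\fh$ define a transversely holomorphic foliation $\F$ on $N$. Its leaf space is $Z/\exp(\fh_\C)$. We do not ask that $\fh$ be rational, nor that $Z$ be a set of semistable points. The foliations of \cite{BZ} are obtained when $Y$ is a projective space.

\subsection*{Related works}
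We group earlier results according to their hypotheses.

\subsubsection*{An arbitrary complete simplicial fan}
Ishida, Krutowski and Panov \cite{IKP} show that $H_\F(N)$ has the Danilov--Jurkiewicz presentation; see also Ishida \cite{Is}. Krutowski and Panov \cite{KP} prove the basic Hodge decomposition by dominating $\F$ with a transversely K\"ahler foliation. These results cover all complex manifolds with a maximal torus action, and they are the closest to ours.

\subsubsection*{A moment map}
Kirwan \cite{Ki} proved that equivariant cohomology surjects onto the cohomology of a symplectic quotient. Lin \cite{Lin} proved the Dolbeault analogue for K\"ahler quotients, and suggested using it for the foliations of \cite{BZ}. Lin and Yang \cite{LY} study basic Hodge numbers of transversely K\"ahler foliations with a Hamiltonian action. These works rest on the Morse theory of a moment map, which is not available here.

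\subsubsection*{A closed subgroup}
Compact torus quotients that need not come from a moment map were studied by Bia\l ynicki-Birula and Sommese \cite{BS}. For projective varieties they are classified by Heinloth and Zhang \cite{HZ}. When the data are algebraic and $\fh$ is rational, Kirwan surjectivity is a known consequence of Deligne's theory of weights.

\subsubsection*{Deformations of foliations}
Caramello and T\"oben \cite{CT} prove that the basic Betti numbers of a Killing foliation survive its deformation to a foliation with closed leaves, \emph{provided that it is equivariantly formal}. Goertsches, Nozawa and T\"oben \cite{GNT} treat Hodge numbers of Sasakian manifolds in a similar spirit. We borrow from them the comparison of different foliations through one equivariant cohomology module. In our setting equivariant formality has to be proved.

\subsection*{Summary of results}
Write $H_T$ for equivariant cohomology, $S(\cdot)$ for the symmetric algebra, and $\fh^\perp\subset\ft^*$ for the annihilator of $\fh$.

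\begin{main}
Let $T$ act meromorphically on a compact connected complex manifold $Y$. Let $(Z,\fh)$ be an admissible pair, with foliated manifold $(N,\F)$.
\begin{enumerate}
\item The restriction $H_T(Y)\to H_T(Z)$ is onto, $H_T(Z)$ is a free $S(\fh^\perp)$-module of finite rank, and
$$H_\F(N)\cong H_T(Z)/\fh^\perp H_T(Z)$$
as algebras. This holds in both de Rham and Dolbeault cohomology. In particular, if $H(Y;\R)$ is generated in degree two, then so is $H_\F(N)$.
\item The basic Betti and Hodge numbers depend on $Z$ but not on $\fh$. They are those of a compact complex orbifold.
\item If $Y$ satisfies the $\partial\db$-lemma, then so does the complex of basic forms. Hence $H_\F(N)$ has a Hodge decomposition.
\item If $Y$ and the action are algebraic and $Z$ is Zariski open, then
$$\sum_{p,q}(-1)^{p+q}h_\F^{p,q}(N)\,x^py^q=\frac{E(Z;x,y)}{(xy-1)^{\dim\fh}},$$
where $E$ is the Hodge--Deligne polynomial.
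\end{enumerate}
\end{main}

Parts (1) and (2) are Th.~\ref{generation}, part (3) is Th.~\ref{hodge}, and part (4) is Th.~\ref{formula}. Since smooth varieties have smooth equivariant completions, all four parts apply to every smooth algebraic variety $Z$ with a torus action and an admissible $\fh$.

For projective space we recover the two theorems of \cite{BZ}, with the improvements of \cite{IKP,KP} (Sect.~\ref{ex toric}). Flag manifolds give examples that come neither from fans nor from moment maps (Sect.~\ref{ex flag}). The meromorphic hypothesis cannot be dropped, even for $Y$ projective (Sect.~\ref{ex sharp}).

The main step is Prop.~\ref{extension}: when $\fh$ is rational, a basic form on $Z$ can be extended by zero to a current on $Y$, and this commutes with $d$. It gives an explicit right inverse to the Kirwan map. Applied to $Y\times(\CP^1)^{\dim T}$, it also shows that every meromorphic action is equivariantly formal. The use of the closure of the graph of an action goes back to the diagonal argument of Ellingsrud and Str\o mme \cite{ES} and to the finite volume flows of Harvey and Lawson \cite{HL}.

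\section{Construction}

\subsection{Meromorphic actions}\label{mero}
Let $T$ be a compact torus of dimension $r$, acting holomorphically on a compact connected complex manifold $Y$ of dimension $n$. The action extends to $T_\C\cong(\C^*)^r$. An element $\xi\in\ft$ is identified with the vector field that it generates, and we write $T_\C=T\times\exp(J\ft)$. The components
$$\xi'=\tfrac12(\xi-iJ\xi),\qquad \xi''=\tfrac12(\xi+iJ\xi)$$
are holomorphic and antiholomorphic respectively.

The action is \emph{meromorphic} (cf.\ \cite{Fu}) when the closure of its graph $\{(t,y,ty)\}$ in $(\CP^1)^r\times Y\times Y$ is an analytic subset. The condition is the same for any other algebraic compactification of $T_\C$. It passes to subtori, and to diagonal actions on products. It holds in the following cases:
\begin{itemize}
\item algebraic actions on smooth complete varieties;
\item actions with a fixed point on compact K\"ahler manifolds \cite{So};
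\item the fibrewise action on $\mathbb P(L_1\oplus\dots\oplus L_s)$, for line bundles $L_j$ over any compact complex manifold.
\end{itemize}
By Sumihiro's theorem \cite{Su} and equivariant resolution, every smooth variety with an algebraic $T_\C$-action is an invariant open subset of a smooth complete one.

Except in Sect.~\ref{ex sharp}, \emph{the action on $Y$ is assumed meromorphic}.

\subsection{Admissible pairs}

\begin{dfn}
Let $Z\subset Y$ be a nonempty $T_\C$-invariant open subset, and $\fh\subset\ft$ a real subspace. The pair $(Z,\fh)$ is \emph{admissible} if $\exp(J\fh)$ acts properly on $Z$ with compact quotient.
\end{dfn}

We set $k=\dim\fh$ and $d=n-k$. Admissibility is equivalent to the existence of a smooth, proper, $T$-invariant map $f:Z\to\fh$ such that
\begin{equation}\label{gauge}
f(\exp(J\xi)z)=f(z)+\xi\qquad(\xi\in\fh,\ z\in Z).
\end{equation}
Indeed, a proper action of $\R^k$ is free and defines a trivial principal bundle. The projection to the fibre satisfies \eqref{gauge}, and so does its average over $T$. Any map satisfying \eqref{gauge} identifies $Z$ with $f^{-1}(0)\times\fh$, so it is proper exactly when the quotient is compact. The converse is clear.

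We say that $\fh$ is \emph{rational} if $\exp\fh$ is closed. Rational subspaces are dense in the Grassmannian of $k$-planes in $\ft$.

\begin{lem}\label{open}
If $(Z,\fh)$ is admissible, so is $(Z,\fh_0)$ for every $k$-plane $\fh_0$ close to $\fh$. In particular we can take $\fh_0$ rational.
\end{lem}

\begin{proof}
Fix a Euclidean norm on $\ft$. For $\eta\in\ft$, the function $df(J\eta)$ is invariant under $\exp(J\fh)$. By compactness of the quotient there is a constant $c$ with $|df(J\eta)|\le c|\eta|$ on $Z$. Write $\fh_0=\{\xi+A\xi\mid\xi\in\fh\}$, where $A:\fh\to\ft$ is linear and $c\|A\|\le\frac12$. For $z\in Z$, define
$$g_z:\fh\to\fh,\qquad g_z(\xi)=f\big(\exp(J(\xi+A\xi))z\big).$$
The map $g_z-\mathrm{id}$ is $\frac12$-Lipschitz. Hence $|g_z(\xi)-g_z(0)|\ge|\xi|/2$, so $\exp(J\fh_0)$ acts properly. Moreover $g_z$ is onto, so every orbit meets the compact set $f^{-1}(0)$.
\end{proof}

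\subsection{The foliation $\F$ on $N$}\label{foliation}
Let $(Z,\fh)$ be admissible. We have $df(\xi)=0$ and $df(J\xi)=\xi$ for $\xi\in\fh$. It follows that $\fh_\C=\fh\oplus J\fh$ acts locally freely on $Z$, and its orbits form a holomorphic foliation of codimension $d$. This foliation descends to a transversely holomorphic foliation $\F$ on the compact manifold
$$N=Z/\exp(J\fh).$$
The leaves of $\F$ are the orbits of $\exp\fh\subset T$, so $\F$ is Riemannian.

Suppose that $k=2m$, and choose a complex structure $j$ on $\fh$. Then $\{\exp(j\xi+J\xi)\mid\xi\in\fh\}$ is a complex subgroup $\C^m\subset T_\C$. By \eqref{gauge}, each of its orbits meets $f^{-1}(0)$ exactly once and transversally. Thus $N\cong Z/\C^m$ is a compact complex manifold and $\F$ is holomorphic, as in \cite{BZ}. We will not need this complex structure.

The complex-valued basic forms of $(N,\F)$ are the forms $\alpha$ on $Z$ with
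$$\iota_\eta\alpha=L_\eta\alpha=0\qquad\text{for all }\eta\in\fh\oplus J\fh .$$
They form a double complex $(\Omega_\F,\partial,\db)$, which vanishes in degrees above $2d$. Its $d$-cohomology and $\db$-cohomology are the basic de Rham and Dolbeault cohomologies. Their dimensions are denoted $b^j_\F(N)$ and $h^{p,q}_\F(N)$.

When $\fh$ is rational, the algebraic torus $\exp(\fh_\C)$ acts properly on $Z$ with finite stabilizers. The quotient is then a compact complex orbifold, and $\Omega_\F$ is its complex of forms.

\section{Results on the basic cohomology algebra}

\subsection{The Cartan double complex}
For equivariant de Rham theory see \cite{GS}. The bigrading below is that of Lillywhite \cite{Lil}. Let $T$ act holomorphically on a complex manifold $X$, and let $\fa\subset\ft$ be a subspace with basis $(\xi_a)$ and dual basis $(u^a)$. Give each $u^a$ bidegree $(1,1)$. With complex coefficients, set
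$$C_\fa(X)=\Omega(X)^T\otimes S(\fa^*),\qquad
\db_\fa=\db-\sum u^a\iota_{\xi_a'},\qquad
\partial_\fa=\partial-\sum u^a\iota_{\xi_a''}.$$
We have $[\db,\iota_{\xi'}]=[\partial,\iota_{\xi''}]=0$ for the graded commutators, so this is a double complex. Complex conjugation exchanges its two differentials. Note that $C_\fa(X)=C_\ft(X)/\fa^\perp C_\ft(X)$.

\emph{For a double complex $C$, the symbol $H(C)$ stands for either the total (de Rham) cohomology or the $\db$ (Dolbeault) cohomology. Statements that do not specify which hold for both.} A \emph{quasi-isomorphism} is a morphism of double complexes that is bijective in Dolbeault cohomology. By the Fr\"olicher spectral sequence it is also bijective in de Rham cohomology, and identifies the Hodge filtrations. We write $H_T(X)=H(C_\ft(X))$ and $H_\F(N)=H(\Omega_\F)$. In the de Rham case, $H_T(X)$ is the usual equivariant cohomology.

Let $D_\fa(X)$ be defined like $C_\fa(X)$, with currents in place of forms. The inclusion
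\begin{equation}\label{currents}
C_\fa(X)\longrightarrow D_\fa(X)
\end{equation}
is a quasi-isomorphism. For $\fa=0$ this follows from the usual comparison of forms and currents by averaging over $T$. In general one filters by the polynomial degree.

The next statement is a Dolbeault version of Cartan's theorem; compare \cite{Lin}.

\begin{prop}\label{cartan}
If $(Z,\fh)$ is admissible, the inclusion $\Omega_\F^T\to C_\fh(Z)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $f^a$ be the components of $f$ in a basis $(\xi_a)$ of $\fh$.

\emph{Step 1.} The forms $\theta^a=2i\,\partial f^a$ are $T$-invariant and satisfy $\theta^a(\xi_b')=\delta^a_b$. Hence $\Omega(Z)^T=\Lambda(\theta)\otimes\Omega'$, where $\Omega'$ consists of the invariant forms killed by all $\iota_{\xi_a'}$. The subspace $\Omega'$ is stable under $\db$. The complex $(C_\fh(Z),\db_\fh)$ is the total complex of $\db$ and $-\sum u^a\iota_{\xi_a'}$. For the second differential it is $\Omega'$ tensored with the Koszul complex $\Lambda(\theta)\otimes S(\fh^*)$, whose cohomology is $\C$. Therefore $\Omega'\to C_\fh(Z)$ is bijective in Dolbeault cohomology.

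\emph{Step 2.} We have $\db f^a(\xi_b'')=\frac i2\delta^a_b$. Hence $\Omega'=\Lambda(\db f)\otimes\Omega_{\rm hor}$, where $\Omega_{\rm hor}$ consists of the invariant forms killed by all $\iota_{\xi'_a}$ and $\iota_{\xi''_a}$. For $\beta\in\Omega_{\rm hor}^{p,q}$,
$$\iota_{\xi_a''}\db\beta=L_{\xi_a''}\beta=\tfrac i2L_{J\xi_a}\beta .$$
It follows that
$$\db\beta\equiv\sum_a\db f^a\wedge L_{J\xi_a}\beta\pmod{\Omega_{\rm hor}^{p,q+1}}.$$
Filter $\Omega'$ by the antiholomorphic degree of the horizontal factor, and identify $Z$ with $f^{-1}(0)\times\fh$. The associated graded complex is the de Rham complex of $\fh\cong\R^k$, with coefficients in the $T$-invariant horizontal forms along $f^{-1}(0)$. By the Poincar\'e lemma with parameters, its cohomology consists of the elements of $\Omega_{\rm hor}$ that are invariant under $\exp(J\fh)$. These form $\Omega_\F^T$. So $\Omega^T_\F\to\Omega'$ is bijective in Dolbeault cohomology.
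\end{proof}

We also recall some standard algebra.

\begin{lem}\label{algebra}
Let $S=\C[u_1,\dots,u_s]$ with $\deg u_j=2$. Let $C$ be a nonnegatively graded complex with an $S$-linear differential, free as a graded $S$-module. Set $\bar C=C/(u)C$.
\begin{enumerate}
\item[(i)] If $H(C)\to H(\bar C)$ is onto, then $H(C)$ is $S$-free and $H(\bar C)=H(C)/(u)H(C)$.
\item[(ii)] If $H(C)$ is $S$-free, then $H(\bar C)=H(C)/(u)H(C)$.
\item[(iii)] If $H(C)$ is finite-dimensional in each degree and $H(\bar C)$ vanishes in large degrees, then $H(C)$ is finitely generated over $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Cocycles lifting a basis of $H(\bar C)$ define a map of complexes $S\otimes H(\bar C)\to C$. It is bijective in cohomology modulo $(u)$. Filtering by powers of $(u)$ shows that it is bijective in cohomology.

For the other parts set $C_j=C/(u_1,\dots,u_j)C$, and use the long exact sequences of
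$$0\to C_j\xrightarrow{u_{j+1}}C_j\to C_{j+1}\to0 .$$
In (ii) they give $H(C_j)=H(C)/(u_1,\dots,u_j)H(C)$ by induction. In (iii) they show first that each $H(C_j)$ is finite-dimensional in each degree, so that $H(\bar C)$ is finite-dimensional. They also embed $H(C_j)/u_{j+1}H(C_j)$ in $H(C_{j+1})$. By descending induction and the graded Nakayama lemma, $H(C_j)$ is finitely generated over $\C[u_{j+1},\dots,u_s]$.
\end{proof}

\subsection{Extension of basic forms}
We use Lelong's theorem \cite[Ch.~III, \S2]{Dem}. It says that if $\Gamma$ is an analytic subset of pure dimension in a complex manifold, and $\psi$ is a smooth compactly supported form of the appropriate degree, then $\int_\Gamma\psi$ converges absolutely. Moreover the integral of $d\psi$ over $\Gamma$ is always zero.

\begin{prop}\label{extension}
Let $(Z,\fh)$ be admissible, with $\fh$ rational. For $\alpha\in\Omega^T_\F$, the formula
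$$\langle\sigma(\alpha),\varphi\rangle=\int_Z\alpha\wedge\varphi\qquad(\varphi\in\Omega(Y))$$
defines a current on $Y$, and $\sigma:\Omega_\F^T\to D_\fh(Y)$ is a morphism of double complexes. In cohomology, $\sigma$ is injective and the restriction $H(C_\fh(Y))\to H(C_\fh(Z))$ is onto.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\alpha$ be a basic form and $\varphi$ a smooth form on $Y$. We claim that $\alpha\wedge\varphi$ is integrable on $Z$ when it has degree $2n$, and that
\begin{equation}\label{stokes}
\int_Zd(\alpha\wedge\varphi)=0
\end{equation}
when it has degree $2n-1$.

The algebraic torus $G=\exp(\fh_\C)$ acts properly on $Z$, with finite stabilizers and compact quotient. By the slice theorem, $Z$ is covered by finitely many open sets $G\cdot B$ of the following kind. The slice $B$ is a locally closed complex submanifold of dimension $d$, and the action map
$$a:G\times B\to G\cdot B$$
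is a finite covering, of some degree $e$. Multiplying $\alpha$ by a $G$-invariant partition of unity, we may assume that it is supported in one set $G\cdot B$, and that $\alpha|_B$ has compact support. Since $\alpha$ is basic, $a^*\alpha$ is the pull-back of $\alpha|_B$ by the projection to $B$.

Let $\Gamma$ be the closure of the graph of $a$ in $(\CP^1)^r\times B\times Y$, and let $\bar G$ be the closure of $G$ in $(\CP^1)^r$. Intersect the closure of the graph of the $T_\C$-action with $\bar G\times B\times Y$. The result is analytic because the action is meromorphic, and its part over $T_\C$ is the graph of $a$. Therefore $\Gamma$ is a union of irreducible components of this analytic set. It has pure dimension $n$, and the graph of $a$ is the complement in $\Gamma$ of a nowhere dense analytic subset.

The form
$$\psi=\mathrm{pr}_B^*(\alpha|_B)\wedge\mathrm{pr}_Y^*\varphi$$
is smooth on $(\CP^1)^r\times B\times Y$ and has compact support. On the graph of $a$ it equals $a^*(\alpha\wedge\varphi)$. Thus, in the two cases,
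$$e\int_Z\alpha\wedge\varphi=\int_\Gamma\psi,\qquad e\int_Zd(\alpha\wedge\varphi)=\int_\Gamma d\psi,$$
and the claim follows from Lelong's theorem.

\emph{Step 2.} By Step 1, the extension of $\alpha$ by zero has integrable coefficients on $Y$. So it defines a current $\sigma(\alpha)$, of the same bidegree as $\alpha$, which is $T$-invariant when $\alpha$ is. It is killed by $\iota_{\xi'}$ and $\iota_{\xi''}$ for $\xi\in\fh$, since these operators act pointwise. Equation \eqref{stokes} says that $d\sigma(\alpha)=\sigma(d\alpha)$. Hence $\sigma$ is a morphism of double complexes.

The composite
$$\Omega_\F^T\xrightarrow{\ \sigma\ }D_\fh(Y)\longrightarrow D_\fh(Z)$$
is the natural inclusion. It is a quasi-isomorphism by Prop.~\ref{cartan} and \eqref{currents}. In cohomology, the first map is therefore injective and the second is onto. We conclude by \eqref{currents}.
\end{proof}

\begin{prop}\label{formal}
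The map $H_T(Y)\to H(Y)$ is onto. For every subspace $\fa\subset\ft$, the module $H(C_\fa(Y))$ is free over $S(\fa^*)$, its quotient by $\fa^*$ is $H(Y)$, and $H_T(Y)\to H(C_\fa(Y))$ is onto.
\end{prop}

\begin{proof}
Let $T$ act diagonally on $Y'=Y\times(\CP^1)^r$, and set $Z'=Y\times T_\C$. This action is meromorphic, and $(Z',\ft)$ is a rational admissible pair. For $c\in(\CP^1)^r$, let
$$\rho_c:C_\ft(Y')\to\Omega(Y)$$
be the map that sets the polynomial variables to zero and restricts to $Y\times\{c\}$.

Restriction to $Y\times\{1\}$ identifies the basic forms on $Z'$ with $\Omega(Y)$, and all these basic forms are $T$-invariant. By Prop.~\ref{cartan} and Prop.~\ref{extension}, $\rho_1$ is onto in cohomology. By the K\"unneth formula for $Y'$, the map induced by $\rho_c$ in cohomology does not depend on $c$. Hence $\rho_0$ is onto in cohomology. As $0$ is a fixed point, $\rho_0$ factors as
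$$C_\ft(Y')\to C_\ft(Y)\to C_\fa(Y)\to\Omega(Y)^T\to\Omega(Y).$$
The last arrow is injective in cohomology, by averaging, so it is bijective. The assertions now follow from Lem.~\ref{algebra}(i) and the graded Nakayama lemma.
\end{proof}

\subsection{Generators, relations and Betti numbers}

\begin{thm}\label{generation}
Let $(Z,\fh)$ be any admissible pair.
\begin{enumerate}
\item[(i)] The restriction $H_T(Y)\to H_T(Z)$ is onto.
\item[(ii)] $H_T(Z)$ is a free $S(\fh^\perp)$-module of finite rank.
\item[(iii)] The inclusions $\Omega_\F^T\to\Omega_\F$ and $\Omega_\F^T\to C_\fh(Z)$ are quasi-isomorphisms, and induce an isomorphism of algebras
$$H_\F(N)\cong H_T(Z)/\fh^\perp H_T(Z).$$
\item[(iv)] The numbers $b^j_\F(N)$ and $h^{p,q}_\F(N)$ are the same for all $\fh$ such that $(Z,\fh)$ is admissible. They are the Betti and Hodge numbers of the orbifold $Z/\exp((\fh_0)_\C)$, for any such $\fh_0$ that is rational.
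\end{enumerate}
\end{thm}

\begin{proof}
Write $M=H_T(Z)$.

\emph{Step 1 -- A rational subspace.} By Lem.~\ref{open}, choose a rational $k$-plane $\fh_0$ with $(Z,\fh_0)$ admissible. By Prop.~\ref{formal} and Prop.~\ref{extension}, the composite
$$H_T(Y)\to H(C_{\fh_0}(Y))\to H(C_{\fh_0}(Z))$$
is onto. It factors through $M$. By Lem.~\ref{algebra}(i), $M$ is free over $S(\fh_0^\perp)$, and $M/\fh_0^\perp M=H(C_{\fh_0}(Z))$. The graded Nakayama lemma now gives (i). In particular $M$ is finite-dimensional in each degree.

By Prop.~\ref{cartan}, $M/\fh_0^\perp M$ vanishes in degrees above $2d$. So $M$ has finite rank over $S(\fh_0^\perp)$. It is nonzero, as it contains the constants. Hence $M$ is a finitely generated Cohen--Macaulay $S(\ft^*)$-module of dimension $r-k$.

\emph{Step 2 -- The given subspace.} By Prop.~\ref{cartan} again, $H(C_\fh(Z))$ vanishes in degrees above $2d$. By Lem.~\ref{algebra}(iii), $M$ is finitely generated over $S(\fh^\perp)$. A basis of $\fh^\perp$ has $r-k$ elements, so it is a homogeneous system of parameters for $M$. A graded Cohen--Macaulay module is free over the subalgebra generated by any such system \cite[Sect.~2.1, 2.2]{BH}. This proves (ii). Lem.~\ref{algebra}(ii) and Prop.~\ref{cartan} give
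\begin{equation}\label{invariant}
H(\Omega_\F^T)\cong H(C_\fh(Z))=M/\fh^\perp M ,
\end{equation}
and these identifications respect products.

\emph{Step 3 -- Forms that are not $T$-invariant.} The map $H(\Omega^T_\F)\to H(\Omega_\F)$ is injective, by averaging. Let $T'\subset T$ be the closure of $\exp\fh$. Every basic form is $T'$-invariant. So (i) and \eqref{invariant}, applied to $T'$, show that $H_{T'}(Y)\to H(\Omega_\F)$ is onto.

By Prop.~\ref{formal} for $T'$, any lifts of a basis of $H(Y)$ generate the module $H_{T'}(Y)$. By the same proposition for $T$, such lifts can be taken in the image of $H_T(Y)$. Hence $H_T(Y)\to H_{T'}(Y)$ is onto. The resulting surjection $H_T(Y)\to H(\Omega_\F)$ factors through $H(\Omega_\F^T)$. This proves (iii).

\emph{Step 4.} By (ii) and (iii), the Hilbert series of $M$ in the de Rham and Dolbeault cases are
\begin{equation}\label{hilbert}
\Hilb(t)=\frac{\sum b_\F^j(N)\,t^j}{(1-t^2)^{r-k}},\qquad
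\Hilb(x,y)=\frac{\sum h_\F^{p,q}(N)\,x^py^q}{(1-xy)^{r-k}} .
\end{equation}
The module $M$ does not involve $\fh$, and $r-k$ is its dimension. This gives (iv).
\end{proof}

In the de Rham case all these maps commute with conjugation, so the theorem holds with real coefficients. The kernel in (i) is the ideal $I_Z$ of classes coming from $H_T(Y,Z)$, that is, supported on $Y\smallsetminus Z$. We obtain the presentation
\begin{equation}\label{presentation}
H_\F(N)\cong H_T(Y)\big/\big(I_Z+\fh^\perp H_T(Y)\big).
\end{equation}
By Prop.~\ref{formal}, the algebra $H_T(Y)$ is generated by $\ft^*$ and by lifts of any set of generators of $H(Y)$. Consequently:
\begin{itemize}
\item if $H(Y;\R)$ is generated in degree two, so is $H_\F(N)$;
\item if the odd Betti numbers of $Y$ vanish, so do those of $\F$;
\item if $h^{p,q}(Y)=0$ whenever $p-q=s$, the same holds for $h_\F^{p,q}(N)$.
\end{itemize}

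\subsection{The Hodge decomposition}
Consider a double complex with a conjugation, concentrated in the first quadrant, whose Dolbeault groups are finite-dimensional. Let $F$ be the Hodge filtration on its de Rham cohomology, and $\bar F$ the conjugate filtration. We call the complex \emph{pure} if its Fr\"olicher spectral sequence degenerates at $E_1$ and
\begin{equation}\label{opposed}
H^j=F^pH^j\oplus\bar F^{j+1-p}H^j\qquad\text{for all }j,p .
\end{equation}
For a bounded complex, purity is equivalent to the $\partial\db$-lemma \cite[\S5]{DGMS}. A pure complex has $h^{p,q}=h^{q,p}$. We use two elementary remarks.
\begin{enumerate}
\item[(a)] If the spectral sequence degenerates and $h^{p,q}=h^{q,p}$, the dimensions of the two summands in \eqref{opposed} add up to $\dim H^j$. It then suffices to check that they span $H^j$.
\item[(b)] Let $C\to C'$ be onto in Dolbeault cohomology. If the spectral sequence of $C$ degenerates, so does that of $C'$, and $F^pH^j(C)\to F^pH^j(C')$ is onto.
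\end{enumerate}

\begin{thm}\label{hodge}
Let $(Z,\fh)$ be admissible. If the Fr\"olicher spectral sequence of $Y$ degenerates at $E_1$, so does that of $\Omega_\F$. If $Y$ satisfies the $\partial\db$-lemma, so does $\Omega_\F$. In that case
$$H^j_\F(N;\C)=\bigoplus_{p+q=j}H_\F^{p,q}(N),\qquad\overline{H_\F^{p,q}(N)}=H_\F^{q,p}(N).$$
\end{thm}

\begin{proof}
Suppose that the spectral sequence of $Y$ degenerates, and let $\fa\subset\ft$. By Prop.~\ref{formal}, each of the two cohomologies of $C_\fa(Y)$ is isomorphic to $H(Y)\otimes S(\fa^*)$. They have the same dimension in each total degree, so the spectral sequence of $C_\fa(Y)$ degenerates. By Th.~\ref{generation}, the map
\begin{equation}\label{kirwan}
C_\ft(Y)\to C_\fh(Z)
\end{equation}
is onto in both cohomologies. The first assertion follows from (b) and Th.~\ref{generation}(iii).

Now suppose that $\Omega(Y)$ is pure. We show that $C_\fa(Y)$ is pure, as in the K\"ahler case \cite{Lil}. Its Hodge numbers are symmetric, so by (a) we must prove that $F^p+\bar F^{j+1-p}$ is the whole of $H^j(C_\fa(Y))$. We use induction on $j$. Take a class $c$ of degree $j$, and decompose its image in $H^j(Y)$ according to \eqref{opposed}. By (b) and its conjugate, the two components lift to $F^p$ and $\bar F^{j+1-p}$. After subtracting these lifts, $c$ lies in $\fa^*H^{j-2}(C_\fa(Y))$, by Prop.~\ref{formal}. Multiplication by $\fa^*$ raises both filtrations by one, so the induction hypothesis applies.

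Since \eqref{kirwan} is onto in cohomology, we deduce that
$$H_\F^j(N)=F^p+\bar F^{j+1-p}$$
for every admissible $\fh$.

If $\fh$ is rational, the map $\sigma$ of Prop.~\ref{extension} commutes with conjugation and embeds $H_\F(N)$ in $H(C_\fh(Y))$. It respects both filtrations. Hence the sum above is direct, $\Omega_\F$ is pure, and its Hodge numbers are symmetric. By Th.~\ref{generation}(iv), the Hodge numbers are then symmetric for every admissible $\fh$. We conclude by (a).
\end{proof}

\subsection{Computation of the basic Hodge numbers}
For an algebraic variety $X$, the Hodge--Deligne polynomial is
$$E(X;x,y)=\sum_{j,p,q}(-1)^jh^{p,q}\big(H^j_c(X)\big)\,x^py^q .$$
Let $e(X;x,y)$ be defined in the same way with ordinary cohomology. We use the following facts of mixed Hodge theory \cite{De,PS}. Morphisms of mixed Hodge structures are strict. The polynomial $E$ is additive on stratifications, and multiplicative on Zariski locally trivial fibrations. If $X$ is smooth and connected, then $H^j(X)$ has weights at least $j$, and
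\begin{equation}\label{duality}
E(X;x,y)=(xy)^{\dim X}\,e(X;x^{-1},y^{-1}).
\end{equation}
Smooth complete varieties satisfy the $\partial\db$-lemma \cite[\S5]{DGMS}.

\begin{thm}\label{formula}
Let $T_\C$ act algebraically on a smooth complete variety $Y$. Let $(Z,\fh)$ be admissible, with $Z$ Zariski open. Then
$$\sum_{p,q}(-1)^{p+q}h_\F^{p,q}(N)\,x^py^q=\frac{E(Z;x,y)}{(xy-1)^k},
\qquad b^j_\F(N)=\sum_{p+q=j}h_\F^{p,q}(N).$$
\end{thm}

\begin{proof}
The second equality follows from Th.~\ref{hodge}. Denote the left side of the first by $P(x,y)$.

For $\nu\ge1$, let $Y_\nu$ and $Z_\nu$ be the bundles with fibres $Y$ and $Z$ associated with the principal $T_\C$-bundle
$$(\C^{\nu+1}\smallsetminus\{0\})^r\to(\CP^\nu)^r .$$
Then $Y_\nu$ is a smooth complete variety, and $Z_\nu$ is Zariski open in it. The Chern connection gives Chern--Weil maps $C_\ft(Y)\to\Omega(Y_\nu)$ and $C_\ft(Z)\to\Omega(Z_\nu)$, compatible with restriction. They preserve bidegrees, because the horizontal spaces are complex and the curvature has type $(1,1)$. By the equivariant de Rham theorem \cite{GS}, they are bijective in de Rham cohomology in degrees $j\le2\nu$.

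Fix $j\le2\nu$. The complex $C_\ft(Y)$ is pure, so $H_T^j(Y)\to H^j(Y_\nu)$ is an isomorphism of Hodge structures. By Th.~\ref{generation}(i), $H^j(Y_\nu)\to H^j(Z_\nu)$ is onto. Hence $H^j(Z_\nu)$ has weight $j$ and carries the quotient Hodge filtration. By (b), the spectral sequence of $C_\ft(Z)$ degenerates, and $H_T^j(Z)$ also carries the quotient filtration. Thus the Hodge numbers of $H^j(Z_\nu)$ are the dimensions of the Dolbeault groups of $C_\ft(Z)$ in total degree $j$.

For $j>2\nu$, the group $H^j(Z_\nu)$ only has weights greater than $2\nu$. Therefore, modulo monomials of degree greater than $2\nu$,
$$\Hilb(-x,-y)\equiv e(Z_\nu;x,y)=e(Z;x,y)\,\big(1+xy+\dots+(xy)^\nu\big)^r .$$
Letting $\nu$ tend to infinity and using \eqref{hilbert}, we get
$$e(Z;x,y)=(1-xy)^kP(x,y).$$
By Th.~\ref{generation}(iv) and Serre duality on compact complex orbifolds, which follows from their Hodge theory \cite{Ba}, we have $P(x,y)=(xy)^dP(x^{-1},y^{-1})$. Since $n=d+k$, equation \eqref{duality} gives $E(Z;x,y)=(xy-1)^kP(x,y)$.
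\end{proof}

\section{Examples}

\subsection{LVMB-manifolds}\label{ex toric}
Let $(V,\cT)$ be a balanced and odd triangulated configuration in $\R^d$, in the sense of \cite{BZ}, with $V=(v_1,\dots,v_s)$ and $s=d+2m+1$. Take
$$Y=\CP^{s-1},\qquad T=(S^1)^s/S^1,\qquad Z=U(\cT),\qquad\fh=\Rel(V)/\R(1,\dots,1).$$
Here $\Rel(V)$ is the space of linear relations among the $v_j$, and $U(\cT)$ is the set of points whose vanishing coordinates form a simplex of $\cT$. The group $\C^m$ that defines the LVMB-manifold acts properly and cocompactly on $Z$ \cite{Bo,BZ}. It agrees with $\exp(J\fh)$ modulo $T$. So $(Z,\fh)$ is admissible, and $\Omega_\F$ is the basic complex studied in \cite{BZ}.

The set $Z$ is a disjoint union of tori $(\C^*)^{s-1-\#\tau}$, one for each $\tau\in\cT$. With $t=xy$,
$$\frac{E(Z)}{(t-1)^{2m}}=\sum_{\tau\in\cT}(t-1)^{d-\#\tau}=\sum_jh_j\,t^{d-j},$$
where $(h_j)$ is the $h$-vector. By Th.~\ref{formula} and duality, $h_\F^{j,j}(N)=h_j$ and all other Hodge numbers vanish. No shelling is needed.

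The algebra $H_T(Y)$ is generated by the classes $x_j$ of the coordinate hyperplanes. The product of the $x_j$ over a non-simplex lies in $I_Z$. Hence the face ring $\R[\cT]$ surjects onto $H_T(Z;\R)$. By \eqref{hilbert} the two have the same Hilbert series, so they are isomorphic. Finally, $\fh^\perp$ consists of the classes $\sum\lambda(v_j)x_j$ with $\lambda\in(\R^d)^*$. Thus \eqref{presentation} becomes the presentation of \cite{IKP}, and Th.~\ref{hodge} gives the decomposition of \cite{KP}.

The characterization \eqref{gauge} shows that admissibility is preserved by taking nonempty preimages under equivariant holomorphic maps between compact manifolds. Our results therefore also apply to every connected submanifold of $\CP^{s-1}$ that is closed, meets $U(\cT)$, and is invariant under $\exp\fh$. One takes for $T$ the closure of $\exp\fh$.

\subsection{Flag manifolds}\label{ex flag}
Let $Y$ be the full flag manifold of a complex semisimple group, with Weyl group $W$ and length function $\ell$. Let $T$ be a maximal compact torus. Denote by $C_w$ and $C^w$ the Schubert cell and the opposite cell, of dimensions $\ell(w)$ and $n-\ell(w)$.

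Fix $\xi$ in the open Weyl chamber for which the flow $\phi_s=\exp(sJ\xi)$ takes $C_w$ to the fixed point $w$ as $s\to-\infty$, and takes $C^w$ to $w$ as $s\to+\infty$. The line $\fh=\R\xi$ need not be rational. Let $K\subset W$ be any nonempty proper lower ideal for the Bruhat order, and set
$$A=\bigcup_{w\in K}C_w,\qquad A'=\bigcup_{w\notin K}C^w,\qquad Z=Y\smallsetminus(A\cup A').$$
For rational $\xi$ these are the sectional sets of \cite{BS}. The sets $A$ and $A'$ are closed. They are disjoint, because $C_v\cap C^w\neq\varnothing$ implies $w\le v$. Each point of $Z$ flows from a fixed point in $A'$ to a fixed point in $A$.

We check that $(Z,\fh)$ is admissible, by the usual attractor--repeller argument. Let $U$ be a compact neighbourhood of $A$ that misses $A'$. Points close enough to $A$ stay in $U$ for all positive times. Otherwise their first exit points would accumulate at a point of $Z$ whose whole backward orbit lies in $U$, which is impossible. It follows that $\phi_s$ moves any compact subset of $Z$ into $U$ for all large $s$. As $U$ can be taken arbitrarily small, the flow on $Z$ is proper. Each orbit in $Z$ meets the compact complement of two fixed disjoint open neighbourhoods of $A$ and $A'$, so the quotient is compact.

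The cell decompositions give $E(Z)=\sum_{w\in K}(t^{n-\ell(w)}-t^{\ell(w)})$, with $t=xy$. Hence the basic Hodge numbers lie on the diagonal, and
$$\sum_jb_\F^{2j}(N)\,t^j=\sum_{w\in K}\frac{t^{\ell(w)}-t^{\,n-\ell(w)}}{1-t}.$$
Since $H(Y;\R)$ is generated in degree two, so is $H_\F(N)$.

The ideal $K$ need not be cut out by a moment map. For $SL_8$, take
$$K=\{1,\ s_1,\ s_3,\ s_5,\ s_7,\ s_1s_3,\ s_5s_7\}.$$
On the fixed points, the $\xi$-component of a moment map has the form $\mu(w)=\langle w\lambda,\xi\rangle+\text{const}$. The four reflections commute, so
$$\mu(s_1s_3)+\mu(s_5s_7)=\mu(s_1s_5)+\mu(s_3s_7).$$
Thus no level of $\mu$ separates $K$ from its complement.

\subsection{A non-meromorphic action}\label{ex sharp}
Let $Y=\CP^2\times\Sigma$, where $\Sigma=\C^*/2^\Z$ is an elliptic curve. Let $T=S^1\times S^1$. The first factor acts by scalars on the chart $\C^2\subset\CP^2$, and the second acts by multiplication on $\Sigma$. Take
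$$Z=(\C^2\smallsetminus\{0\})\times\Sigma,\qquad\fh_c=\R(1,c)\quad(c\in\R).$$
The group $\exp(J\fh_c)$ acts by dilations on the first factor. So all these pairs are admissible, with $N\cong S^3\times\Sigma$.

For $c=0$ the leaf space is $\CP^1\times\Sigma$, and $b^1_\F(N)=2$. But $H^1_T(Y)$ is one-dimensional, so $H_T(Y)$ does not surject onto $H_\F(N)$.

For $c\neq0$ the foliation has a global cross-section $S^3\times S^1$, whose return map is a Hopf rotation. Basic forms correspond to the forms on $S^3\times S^1$ that are invariant under this rotation. The basic Betti numbers are therefore $1,1,0,1,1$. They depend on $c$, and there is no Hodge decomposition since $b_\F^1(N)$ is odd.

Thus all four parts of the Main Theorem fail, although $Y$ is projective and $Z$ is Zariski open.

\section*{Concluding remarks}
\begin{itemize}
\item Th.~\ref{formula} is proved only for algebraic data. For other meromorphic actions the Hodge numbers are determined by \eqref{hilbert}, but we have not obtained a closed formula.
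\item Prop.~\ref{extension} is proved only for rational $\fh$. If it held for every admissible $\fh$, the Kirwan map would have a canonical right inverse in the nonrational case too.
\item The hypothesis on $Y$ in Th.~\ref{hodge} cannot be omitted, as one sees by taking $\fh=0$ and $Z=Y$.
\item Properness of the action of $\exp(J\fh)$ is the analogue of the fan being simplicial. Without it we cannot pass to a nearby rational subspace, and our method does not apply.
\end{itemize}

\end{document}
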